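\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Density of Darboux transformations]{Isothermic surfaces: generation
and density\\ of Darboux transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\k}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Gm}{\mathcal{G}^-_*}
\newcommand{\HT}{\mathcal{H}_T}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\half}{\tfrac12}
\newcommand{\spn}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

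\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{Manifesto}

Darboux's transformation builds a new isothermic surface from an old one,
and it can be repeated as often as we please. This paper asks where such
repetition leads. There is an algebraic answer, which describes the
surfaces that are reached, and an analytic one, which describes those that
are approached. The second is the more surprising: starting from any
isothermic surface, a plane for instance, and never changing the spectral
parameter, one comes arbitrarily close to every other.

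\subsection*{Background}

\subsubsection*{Darboux transforms and dressing}
Throughout, $n\geq3$ and $\Omega\subset\C$ is a simply connected domain with
coordinate $z=x+iy$. A smooth conformal immersion $f:\Omega\to\R^n$ is
\emph{isothermic} if $x,y$ are curvature line coordinates, that is, if
$f_{xy}$ is tangent to $f$. Equivalently, there is $f^c:\Omega\to\R^n$ with
\[
\d f^c=(f_x\,\d x-f_y\,\d y)/\abs{f_x}^2,
\]
and we call $(f,f^c)$ a \emph{Christoffel pair}. For $r\in\R^\times$, each
solution $w:\Omega\to\R^n\setminus\{0\}$ of the Riccati equation
\[
\d w=r\bigl(\abs{w}^2\d f^c-2(w,\d f^c)w\bigr)-\d f
\]
gives another Christoffel pair $\bigl(f+w,\ f^c-w/(r\abs{w}^2)\bigr)$, a
\emph{Darboux transform} $\D_r$ of the first \cite{HP,B}. Note that our
transforms are required to be free of singularities on all of $\Omega$.

Following the programme of Terng--Uhlenbeck \cite{TU}, Burstall \cite{B}
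constructed a local \emph{dressing action} on Christoffel pairs of a group
$\Gm$ of twisted rational loops in the complexified M\"obius group. He
proved that certain loops with just two poles, the \emph{simple factors},
act by Darboux transforms. This leaves two questions: how does the rest of
the group act, and how large are the orbits?

\subsubsection*{Generators}
Uhlenbeck \cite{U} showed that simple factors generate the rational loop
group of $\mathrm{U}(n)$. Donaldson--Fox--Goertsches \cite{DFG} did the same
for other compact groups, including the twisted loop groups of
$\mathrm{SO}(n)$. For non-compact groups there can be poles on the real
axis, and Goertsches \cite{G} introduced nilpotent generators to deal with
them. Wang--Goertsches--Wang \cite{WGW} then used auxiliary poles to show
that these are redundant for the untwisted loop groups of
$\mathrm{GL}(n,\C)$, $\mathrm{GL}(n,\R)$ and $\mathrm{U}(p,q)$. A related
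device is used by Li--Schr\"ocker--Siegele \cite{LSS} to factorise rational
conformal motions of $\R^3$. None of these results covers $\Gm$.

\subsubsection*{Orbits}
For other integrable equations, there are the transitivity theorem of
Hauser--Ernst \cite{HE}, which needs non-analytic loops, Domrin's
parametrisation of local holomorphic solutions by formal scattering data
\cite{Dom}, and Marchenko's study of limits of reflectionless potentials
\cite{M}. For isothermic surfaces, two-step Darboux transforms with a
repeated parameter are computed in \cite{CLO}, the behaviour of special
isothermic surfaces under Darboux transforms is found in \cite{BS}, and
analytic surfaces are approximated locally by discrete ones in \cite{BM}.
I know of no earlier density theorem for Darboux transforms of isothermic
surfaces, even a local one for analytic surfaces.

\subsection*{Overview}

Call a domain \emph{orthoconvex} if its intersection with each horizontal
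and each vertical line is connected or empty. Such a domain is simply
connected, because every point of its complement lies on a ray in that
complement. The main result is a theorem of Runge type.

\begin{thmA}
Let $\Omega$ be orthoconvex, let $r\in\R^\times$ and let $(f_0,f_0^c)$,
$(f_1,f_1^c)$ be any two Christoffel pairs on $\Omega$. Then $(f_1,f_1^c)$
is the limit, uniformly with all derivatives on compact sets, of a sequence
of Christoffel pairs, each obtained from $(f_0,f_0^c)$ by finitely many
Darboux transforms $\D_r$.
\end{thmA}

Convex domains are orthoconvex, so this applies to any conformal curvature
line chart after shrinking it to a disc, and to the universal cover of an
isothermic torus. It also applies to $L$-shaped domains and staircases.
Neither surface need be analytic, and they need not be close to each other.
I have not been able to decide whether the theorem holds on every simply
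connected $\Omega\subset\C$; see Section~\ref{sec:open}.

The second result extends Burstall's theorem from the simple factors to the
whole of $\Gm$. The \emph{degree} of a loop in $\Gm$ is half the sum of the
orders of its poles. \emph{Double factors}, defined in
Section~\ref{sec:simple}, are the loops that effect two successive Darboux
transforms with complex conjugate parameters.

\begin{thmB}
Every $g\in\Gm$ is a product of simple and double factors. It is a product
of simple factors alone if and only if its poles lie in $\R\cup i\R$. In
that case, if $g$ has degree $d$, at most $2d$ simple factors are needed.
For each even $d$, there is such a $g$ that needs $2d$.
\end{thmB}

In particular, near the base-point, dressing by any loop of degree $d$ with
poles on the axes is a composition of at most $2d$ classical Darboux
transforms.

Here is the idea behind Theorem~A. Each isothermic surface carries a pencil
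of flat connections, and any two such pencils are gauge equivalent at
$\lambda=\infty$ to any finite order. We construct a family of flat
connections which is the pencil of $f_1$ on a large disc in the
$\lambda$-plane and is gauge equivalent to that of $f_0$ near $\infty$. This
family is not holomorphic in $\lambda$, and repairing that may cost an
exponentially large factor. However, on an orthoconvex domain the cost is
only polynomial when $\lambda$ is near the real or imaginary axis, and the
failure of holomorphy can be confined, up to a negligible error, to just
that region. A $\dbar$-problem with small data then gives a surface close to
$f_1$ in the orbit of $f_0$ under loops holomorphic near $\infty$. Finally,
we approximate such a loop by products of simple factors.

Several tools are borrowed: the formal diagonalisation of Drinfeld--Sokolov
\cite{DS}, Kuranishi's map \cite{K}, and, from Beals--Coifman \cite{BC,BC2},
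both the $\dbar$-method and the practice of integrating each root component
in its own stable direction.

\subsection*{Road Map}

Section~\ref{sec:loops} recalls what we need from \cite{B} and finds the
closure of the group generated by simple factors with fixed poles.
Section~\ref{sec:gen} proves Theorem~B. Section~\ref{sec:dense}, which is
independent of Section~\ref{sec:gen}, proves Theorem~A.
Section~\ref{sec:coda} contains applications and open problems.

\section{Isothermic surfaces and loop groups}
\label{sec:loops}

\subsection{Extended frames}

Write $\R^{n+1,1}=\R^n\oplus\spn{v_0,v_\infty}$, with $v_0,v_\infty$ null
and $(v_0,v_\infty)=-\half$. Extend the inner product bilinearly to
$\C^{n+2}$ and set $G=\mathrm{SO}(n+2,\C)$. A bar denotes conjugation across
$\R^{n+1,1}$. We identify $\g=\mathfrak{o}(n+1,1)$ with
$\bigwedge^2\R^{n+1,1}$ by $(u\wedge v)w=(u,w)v-(v,w)u$.

Let $\rho$ be $1$ on $\R^n$ and $-1$ on $\spn{v_0,v_\infty}$, and let
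$\g=\k\oplus\p$ be the decomposition into $\pm1$-eigenspaces of $\Ad\rho$.
Let $K=\mathrm{SO}(n)\times\R^+$ be the connected subgroup with Lie algebra
$\k$.

\begin{defn}
A function $u$ of $\lambda$, with values in scalars, matrices or
matrix-valued forms, is \emph{symmetric} if
$\rho u(-\lambda)\rho=u(\lambda)=\overline{u(\bar\lambda)}$.
\end{defn}

We encode a Christoffel pair in the map
\[
\psi=2(f\wedge v_\infty-f^c\wedge v_0):\Omega\to\p,
\]
which is the $\p$-flat map of \cite{B} in the vector representation. The
plane $f=xe_1+ye_2$ has $\d\psi=A$, where
\[
A=E_1\,\d x+E_2\,\d y,\qquad E_1=2e_1\wedge(v_\infty-v_0),\quad
E_2=2e_2\wedge(v_\infty+v_0).
\]
In general, write $f_x=e^uT_1$, $f_y=e^uT_2$. Since $\Omega$ is contractible
and $n\geq3$, there is a smooth $\kappa:\Omega\to K$ with $\kappa e_j=T_j$
and $\kappa v_\infty=e^uv_\infty$. Then
\begin{equation}\label{eq:kappa}
\d\psi=\Ad(\kappa)A.
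\end{equation}
The $E_j$ act in orthogonal planes, with eigenvalues $\pm2i$ and $\pm2$
respectively. Thus $\g^\C=\bigoplus_\beta\g_\beta$, where $[A,\xi]=\beta\xi$
for $\xi\in\g_\beta$ and $\beta$ runs through the $1$-forms
\begin{equation}\label{eq:roots}
\beta=2ij\,\d x+2l\,\d y,\qquad j,l\in\{0,\pm1\}.
\end{equation}
Moreover, $\g_0$ is the complexification of
$\spn{E_1,E_2}\oplus\mathfrak{o}(n-2)$. We write $\xi^\beta$ for the
$\g_\beta$-component of $\xi$.

A $\g^\C$-valued $1$-form $\theta$ is \emph{flat} if
$\d\theta+\half[\theta\wedge\theta]=0$. Gauge transformations act on the
right by $\theta\cdot m=m^{-1}\theta m+m^{-1}\d m$. Here and below, $\d$
differentiates in $x,y$ only. By \eqref{eq:kappa}, $\lambda\,\d\psi$ is flat
for all $\lambda\in\C$. Fix a base-point $o\in\Omega$. The \emph{extended
frame} of $\psi$ is the map $\Phi:\Omega\times\C\to G$ with
$\Phi^{-1}\d\Phi=\lambda\,\d\psi$ and $\Phi(o,\lambda)=1$. It is entire and
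symmetric in $\lambda$, equals $1$ at $\lambda=0$, and satisfies Sym's
formula
\begin{equation}\label{eq:sym}
\psi=\psi(o)+\partial_\lambda\Phi|_{\lambda=0}.
\end{equation}

\subsection{Simple factors}
\label{sec:simple}

The group $\Gm$ consists of the symmetric rational maps $g:\P^1\to G$ that
are holomorphic at $0$ and $\infty$ and have $g(0)=1$. It acts locally on
Christoffel pairs by $g\#\psi=\psi-\hat g'(0)$, where
$g\Phi=\hat\Phi\hat g$ with $\hat\Phi$ entire and $\hat g$ taking values in
$\Gm$ \cite[\S4.2]{B}. Primes on loops denote $\lambda$-derivatives.

For $\alpha\in\C^\times$, put
$t=t_\alpha(\lambda)=(\alpha-\lambda)/(\alpha+\lambda)$. Two non-orthogonal
null lines $L,L_-\subset\C^{n+2}$ determine a loop
\begin{equation}\label{eq:gamma}
\gamma=t\pi_++\pi_0+t^{-1}\pi_-,
\end{equation}
where $\pi_+,\pi_0,\pi_-$ are the projections of
$\C^{n+2}=L\oplus(L\oplus L_-)^\perp\oplus L_-$. Call $L$ \emph{admissible}
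if it is not orthogonal to $\rho L$, and then write $p_{\alpha,L}$ for
\eqref{eq:gamma} with $L_-=\rho L$. We have
$p_{\alpha,L}^{-1}=p_{\alpha,\rho L}=p_{-\alpha,L}$.

For $\alpha$ real, set $V_\alpha=\R^{n+1,1}$, and for $\alpha$ imaginary,
set $V_\alpha=\R^n\oplus i\spn{v_0,v_\infty}$. Both are Lorentzian, and a
symmetric loop preserves $V_\alpha$ when $\lambda\in\alpha\R$. We identify
null lines in $V_\alpha$ with their complexifications. They form an
$n$-sphere, and all but $\spn{v_0}$ and $\spn{v_\infty}$ are admissible. A
\emph{simple factor} is a loop $p_{\alpha,L}$ with $\alpha^2\in\R^\times$
and $L\subset V_\alpha$. It lies in $\Gm$.

We use three facts from \cite[\S\S4.4--4.6]{B}.
\begin{enumerate}
\item[(F1)] If $E$ is $G$-valued and holomorphic near $\alpha$, and both $L$
and $\hat L=E(\alpha)^{-1}L$ are admissible, then
$p_{\alpha,L}Ep_{\alpha,\hat L}^{-1}$ is holomorphic at $\alpha$.
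\item[(F2)] Let $p_{\alpha,L}$ be a simple factor such that
$\hat L=\Phi(\cdot,\alpha)^{-1}L$ is admissible throughout $\Omega$. Then
$p_{\alpha,L}\#\psi=\psi-p'_{\alpha,\hat L}(0)$ is a Darboux transform
$\D_{\alpha^2}$ of $\psi$, with extended frame
$p_{\alpha,L}\Phi p_{\alpha,\hat L}^{-1}$. All Darboux transforms arise in
this way.
\item[(F3)] Let $\alpha_1^2\neq\alpha_2^2$,
$\hat L_1=p_{\alpha_2,L_2}(\alpha_1)L_1$ and
$\hat L_2=p_{\alpha_1,L_1}(\alpha_2)L_2$. If all four lines are admissible,
then $p_{\alpha_1,\hat L_1}p_{\alpha_2,L_2}=
p_{\alpha_2,\hat L_2}p_{\alpha_1,L_1}$.
\end{enumerate}
No reality condition is needed in (F1), nor in (F3), whose proof uses only
(F1) and Liouville's theorem.

For $\alpha^2\notin\R$, define the \emph{double factor}
\[
q_{\alpha,L}=p_{\bar\alpha,\hat L}\,p_{\alpha,L},\qquad
\hat L=p_{\alpha,L}(\bar\alpha)\bar L,
\]
whenever $L$ and $\hat L$ are admissible. This is an open condition on $L$,
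and it holds for real admissible $L$, since then $\hat L=L$. Applying (F3)
to $(\bar\alpha,\bar L)$ and $(\alpha,L)$ shows that $q_{\alpha,L}$ is
symmetric and so lies in $\Gm$.

\subsection{Products of simple factors with fixed poles}

Let $\HT$ be the Banach Lie group of continuous symmetric maps
$\{T\leq\abs{\lambda}\leq\infty\}\to G$ that are holomorphic in the
interior, with the topology of uniform convergence. If $g\in\HT$ has
$g(\infty)\in K$, then $g$ lies in the identity component: the loops
$g(\lambda/\tau)$, $0\leq\tau\leq1$, join it to $g(\infty)$.

\begin{prop}\label{prop:closure}
Let $r=\alpha^2\in\R^\times$ and $T>\abs{\alpha}$. For any $g$ in the
identity component of $\HT$ and any $\xi\in\p$, there are products $g_j$ of
simple factors with poles at $\pm\alpha$ such that $g_j\to g$ in $\HT$ and
$g_j'(0)\to\xi$.
\end{prop}
\begin{proof}
These products form a group, which is mapped homomorphically into
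$\HT\times\p$ by $g\mapsto(g,g'(0))$. Let $S$ be the closure of the image,
and let $\s$ be the set of generators of one-parameter subgroups in $S$. By
the Trotter product and commutator formulae, $\s$ is a closed Lie subalgebra
which contains the tangent vector at $1$ of every differentiable curve in
$S$. It suffices to show that $\s$ is the whole Lie algebra.

Put $a=\lambda^2/(\lambda^2-r)$ and $b=\lambda/(\lambda^2-r)$. Let
$p=p_{\alpha,L}$ be a simple factor, and let $X\in\mathfrak{o}(V_\alpha)$
lie in $L\wedge(L\oplus\rho L)^\perp$. Write $X=X_++X_-$, with
$\rho X_\pm\rho=\pm X_\pm$, so that $X_+\in\k$ and $\alpha X_-\in\p$.
Conjugation by $K$ preserves simple factors, so the curve
$e^{\tau X_+}pe^{-\tau X_+}p^{-1}$ lies in our group. Its tangent vector at
$\tau=0$ is
\[
X_+-\Ad(p)X_+=\half\bigl((1-t)X+(1-t^{-1})\rho X\rho\bigr)
=2(aX_+-b\,\alpha X_-).
\]
As $L$ varies, these $X$ are dense among the $v\wedge v'$ with
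$v,v'\in V_\alpha$, $v$ null and $v'\perp v$. The latter span a non-zero
ideal of the simple Lie algebra $\mathfrak{o}(V_\alpha)$, and hence span it.
So $\s$ contains $(\zeta,\zeta'(0))$ for all $\zeta\in a\k+b\p$. Now
$[\k,\p]=\p$, $[\p,\p]=\k$ and $rb^2=a(a-1)$, whence the same is true for
all $\zeta\in a\R[a]\,\k+b\R[a]\,\p$.

As a function of $\lambda^2$, $a$ maps $\{T\leq\abs{\lambda}\leq\infty\}$
bijectively onto a closed disc which is symmetric about $\R$ and omits $0$.
Also, $b$ has a simple zero at $\infty$ and no other zeros or poles in this
region. Polynomials are dense in the disc algebra, so
$a\R[a]\,\k+ab\R[a]\,\p$ is dense in the Lie algebra of $\HT$. Its elements
have $\zeta'(0)=0$, so $\s$ contains that Lie algebra as the first summand.
Since $b'(0)\neq0$, it contains the second summand $\p$ too.
\end{proof}

\section{Generators for the dressing group}
\label{sec:gen}

\subsection{Removing a pole}

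Let $F$ be a $G$-valued meromorphic germ at $\alpha$ and let
$\delta=\delta(F)$ be the order of its pole. When $\delta\geq1$, write
$F=t^{-\delta}(F_0+tF_1+\cdots)$ and call $(\delta,\rank F_0)$ the
\emph{complexity} of $F$. We order complexities lexicographically, with
holomorphic germs coming first. The following argument is taken from the
proof of the generator theorem for $\mathrm{SO}(n)$ in \cite{DFG}.

\begin{lem}\label{lem:reduce}
The subspace $\im F_0$ is isotropic. If $\gamma$ is given by
\eqref{eq:gamma} with $L\subset\im F_0$, then $\gamma F$ has smaller
complexity than $F$.
\end{lem}
\begin{proof}
Orthogonality of $F$ gives $(F_0u,F_0v)=0$ and
$(F_0u,F_1v)+(F_1u,F_0v)=0$. Since $\ker\pi_-=L^\perp\supset\im F_0$, we have
$\gamma F=t^{-\delta}(\pi_0F_0+\pi_-F_1+O(t))$. Choose $v$ with $F_0v$
spanning $L$. The second identity shows that $F_1u\perp L$ when $u=v$ and
when $u\in\ker F_0$. So $\pi_0F_0+\pi_-F_1$ vanishes on
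$\ker F_0\oplus\spn{v}$.
\end{proof}

Now suppose that $\alpha^2\in\R$ and that $F$ preserves $V_\alpha$ for
$\lambda\in\alpha\R$. Then $\im F_0$ is a real isotropic subspace of a
Lorentzian space and so is a null line $I(F)\subset V_\alpha$. Put
$J(F)=I(F^{-1})$. Since $F^{-1}$ is the transpose of $F$, we have
$\delta(F^{-1})=\delta(F)$ and $\ker F_0=J(F)^\perp$.

\begin{lem}\label{lem:tree}
Let $\delta(F)\geq1$ and let $\gamma$ be given by \eqref{eq:gamma} with
$L,L_-\subset V_\alpha$. Then $\delta(\gamma F)=\delta(F)-1$ if $L=I(F)$, and
$\delta(\gamma F)=\delta(F)+1$ otherwise. If $\delta(\gamma F)\geq1$, then
$J(\gamma F)=J(F)$.
\end{lem}
\begin{proof}
If $L\neq I(F)$, these lines are not orthogonal, so $\gamma F$ has the
leading coefficient $\pi_-F_0\neq0$, with the same kernel as $F_0$. If
$L=I(F)$, the order drops by Lemma~\ref{lem:reduce}, and it drops by exactly
one because $F=\gamma^{-1}(\gamma F)$. The claim about $J$ then follows from
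the first case, applied to $\gamma^{-1}$ and $\gamma F$.
\end{proof}

For a loop $g$, we write $I_\alpha(g)$ and $J_\alpha(g)$ to indicate the
pole.

\subsection{Poles on the axes}
\label{sec:axes}

The obstacle to removing a pole of $g\in\Gm$ with a simple factor is that
$I_\alpha(g)$ may be inadmissible. We get round this with an auxiliary pole.
Let $\sigma>0$ be a point where $g$ is holomorphic, and let $\ell$ be a real
null line such that $\ell$ and $\hat\ell=g(\sigma)^{-1}\ell$ are admissible.
By (F1) and symmetry,
\begin{equation}\label{eq:move}
\tilde g=p_{\sigma,\ell}\,g\,p_{\sigma,\hat\ell}^{-1}\in\Gm
\end{equation}
has the same poles as $g$, with the same complexities. At a pole $\alpha$,
the image of the leading coefficient is moved by $p_{\sigma,\ell}(\alpha)$.

\begin{prop}\label{prop:upper}
If $g\in\Gm$ has degree $d$ and all its poles lie in $\R\cup i\R$, then $g$
is a product of at most $2d$ simple factors.
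\end{prop}
\begin{proof}
If $d=0$, then $g=1$. Let $d=1$, with poles at $\pm\alpha$. Suppose that
$I_\alpha(g)=\spn{v_0}$ and take $\gamma$ with $L=\spn{v_0}$,
$L_-=\spn{v_\infty}$. Then $\gamma g$ is holomorphic at $\alpha$, so
$g^{-1}v_0=t(\gamma g)^{-1}v_0$ vanishes at $\alpha$ and, by symmetry, at
$-\alpha$. It has no other poles and so vanishes identically, which is
absurd. Similarly, $I_\alpha(g)\neq\spn{v_\infty}$. Thus $L=I_\alpha(g)$ is
admissible, $p_{\alpha,L}g$ has no poles, and $g$ is a simple factor.

Now let $d\geq2$. Choose poles $\alpha_1,\alpha_2$ such that either
$\alpha_1^2\neq\alpha_2^2$, or $\alpha_1=\alpha_2$ is a multiple pole. The
loop \eqref{eq:move} has
\[
I_{\alpha_1}(\tilde g)=p_{\sigma,\ell}(\alpha_1)I_{\alpha_1}(g),\qquad
J_{\alpha_2}(\tilde g)=p_{\sigma,\hat\ell}(\alpha_2)J_{\alpha_2}(g).
\]
I claim that both lines are admissible for generic $\ell$. Write
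$\ell=\spn{w+v_0+\abs{w}^2v_\infty}$ with $w\in\R^n\setminus\{0\}$, and let
$c=t_\sigma(\alpha_1)\neq\pm1$. The $\C^n$-components of
$p_{\sigma,\ell}(\alpha_1)^{-1}v_0$ and
$p_{\sigma,\ell}(\alpha_1)^{-1}v_\infty$ are $(c^{-1}-c)w/4$ and
$(c^{-1}-c)w/(4\abs{w}^2)$. So $I_{\alpha_1}(\tilde g)$ is admissible for
all $w$ off a single line. The same argument applies to $\hat\ell$, and
$\ell\mapsto\hat\ell$ is a diffeomorphism of the $n$-sphere. This proves the
claim.

With $I=I_{\alpha_1}(\tilde g)$ and $J=J_{\alpha_2}(\tilde g)$,
Lemma~\ref{lem:tree} shows that $p_{\alpha_1,I}\tilde g$ has degree $d-1$
and that $J_{\alpha_2}(p_{\alpha_1,I}\tilde g)=J$. The same lemma, applied
to the inverse loop, shows that
$p_{\alpha_1,I}\,\tilde g\,p_{\alpha_2,J}^{-1}$ has degree $d-2$. We have
lowered the degree by two at the price of four simple factors, and the
result follows by induction.
\end{proof}

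The auxiliary poles cannot be avoided:

\begin{prop}\label{prop:lower}
Let $m\geq1$ and $\phi=\lambda(\lambda^2-1)^{-m}$. The loop
$g=\exp(\phi\,e_1\wedge v_0)\in\Gm$ has degree $2m$ and is not a product of
fewer than $4m$ simple factors.
\end{prop}
\begin{proof}
The cube of $e_1\wedge v_0$ vanishes but its square does not, so $g$ has
poles of order $2m$ at $\pm1$. Let $g=p_M\cdots p_1$ be a product of simple
factors and put $g_j=p_j\cdots p_1$. At least $2m$ of the factors have their
poles at $\pm1$.

We work at $\alpha=1$. Let $\Delta$ fix $\R^n$ and multiply $v_0,v_\infty$
by $t^{-m},t^m$. Then $g\Delta=\Delta E$, where
$E=\exp(t^m\phi\,e_1\wedge v_0)$ is holomorphic at $1$. Hence
\[
J(g\Delta)=E(1)^{-1}\spn{v_\infty}\neq\spn{v_\infty}=J(\Delta).
\]
If every $g_j\Delta$ had a pole at $1$, then $J(g_j\Delta)$ would be
independent of $j$, by Lemma~\ref{lem:tree}. So some $g_j\Delta$ is
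holomorphic there. Then $g_jv_0=t^mg_j\Delta v_0$ vanishes to order $m$ at
$1$ and, by symmetry, at $-1$. Being rational and non-zero, it has poles of
total order at least $2m$ elsewhere. Therefore at least $m$ of
$p_1,\dots,p_j$ have their poles away from $\pm1$. Since $gv_0=v_0$, we also
have $g_jv_0=p_{j+1}^{-1}\cdots p_M^{-1}v_0$, so the same is true of at
least $m$ of the remaining factors. Thus $M\geq4m$.
\end{proof}

\subsection{Poles off the axes}

Let $g\in\Gm$ have a pole at $\alpha$, with $\alpha^2\notin\R$, and let $L$
be a line in the image of the leading coefficient. Choose
$0<\sigma<T<\abs{\alpha}$ with $g$ holomorphic at $\sigma$. As $1$ and
$\alpha^{-2}$ span $\C$ over $\R$, evaluation at $\alpha$ maps the Lie
algebra of $\HT$ onto $\g^\C$. By Proposition~\ref{prop:closure}, the values
at $\alpha$ of products of simple factors with poles at $\pm\sigma$ are
therefore dense in $G$.

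Since $G$ is transitive on null lines, some such product moves $L$ into the
non-empty open set where $q_{\alpha,L}$ is defined. Perturbing its factors
one after another, we may apply \eqref{eq:move} with each of them in turn.
We may thus assume that $q_{\alpha,L}$ is defined. By Lemma~\ref{lem:reduce}
and symmetry, $q_{\alpha,L}g$ has smaller complexity than $g$ at
$\pm\alpha,\pm\bar\alpha$, and it has the same complexity elsewhere.

Repeating this, we remove all the poles off the axes. So $Q_1gQ_2=g_*$,
where $Q_1,Q_2$ are products of simple and double factors and, by
Proposition~\ref{prop:upper}, $g_*$ is a product of simple factors. Then
$g^{-1}=Q_2g_*^{-1}Q_1$ is a product of simple and double factors, and
$g^{-1}$ is an arbitrary element of $\Gm$. Products of simple factors
clearly have their poles on the axes. Together with
Propositions~\ref{prop:upper} and~\ref{prop:lower}, this proves Theorem~B.

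\section{Density of Darboux transforms}
\label{sec:dense}

Henceforth $\Omega$ is orthoconvex, and $\psi_0,\psi_1$ are the maps
corresponding to the two Christoffel pairs in Theorem~A.

\subsection{Compact subsets}

Take a compact subset of $\Omega$ and enlarge it so that it is connected and
contains $o$. For a sufficiently fine square grid, the closed squares that
meet it lie in $\Omega$, are connected through their edges, and contain it
in the interior of their union. Among the squares lying in $\Omega$ and in a
large box, take all those that are connected to these through edges, and let
$P$ be their union.

If two squares of $P$ lie in the same row or column then, by orthoconvexity,
the squares between them lie in $\Omega$ and so in $P$. Thus the rows of $P$
are rectangles and consecutive rows share an edge, and likewise for the
columns. In particular, the interior $W$ of $P$ is an orthoconvex domain.
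Climbing from row to row, or from column to column, we also obtain:

\begin{lem}\label{lem:paths}
For each of the four functions $\varphi=\pm x,\pm y$, there is a point
$z_\varphi\in P$ from which every point of $P$ can be reached by a path in
$P$, of uniformly bounded length, along which $\varphi$ is non-decreasing.
\end{lem}

\begin{notation}
Fix $k\geq2$ and put $N=k+3$. Let $\norm{\cdot}_j$ be the supremum over $W$
of the derivatives of order at most $j$, and let $C^k(W)$ be the Banach
algebra of $C^k$ functions for which $\norm{\cdot}_k$ is finite. Choose a
simply connected open set $U$ with $P\subset U\Subset\Omega$, and
$\chi\in C_c^\infty(\Omega)$ which is real and equal to $1$ on $U$.
Constants $C,c$ depend only on these choices and on $\psi_0,\psi_1$.
\end{notation}

To prove Theorem~A, it suffices to approximate $\psi_1$ in $C^k(W)$ for each
$P$ and $k$.

\subsection{A normal form}

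\begin{lem}\label{lem:normal}
For any Christoffel pair $\psi$, there is a smooth map
$m:\Omega\times(\P^1\setminus\{0\})\to G$, holomorphic and symmetric in
$\lambda$, with $m(\cdot,\infty)\in K$, such that
\[
(\lambda\,\d\psi)\cdot m=\lambda A+\epsilon,
\]
where $\epsilon$ vanishes to order $N$ at $\lambda=\infty$.
\end{lem}
\begin{proof}
By \eqref{eq:kappa},
$(\lambda\,\d\psi)\cdot\kappa=\lambda A+\kappa^{-1}\d\kappa$. Suppose
inductively that we have reached a flat symmetric form
$\theta=\lambda A+\lambda^{-j}\theta_j+O(\lambda^{-j-1})$, with $j\geq0$.
The coefficient of $\lambda^{1-j}$ in the curvature gives
$\beta\wedge\theta_j^\beta=0$ for all $\beta$. So there is a unique
$\xi:\Omega\to\bigoplus_{\beta\neq0}\g_\beta$ with
$\theta_j+[A,\xi]=\theta_j^0$. By uniqueness, $\lambda^{-j-1}\xi$ is
symmetric. After gauging by $\exp(\lambda^{-j-1}\xi)$, we may assume that
$\theta_j$ is $\g_0$-valued.

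Now take the $\g_0$-component of the coefficient of $\lambda^{-j}$ in the
curvature. If $j=0$, it says that the $\mathfrak{o}(n-2)$-valued form
$\theta_0$ is flat, and we remove $\theta_0$ with a map into
$\mathrm{SO}(n-2)\subset K$. If $j\geq1$, it says that $\theta_j$ is closed,
and we remove it with $\exp(-\lambda^{-j}\int_o\theta_j)$. Both gauge
transformations are symmetric and commute with $A$.
\end{proof}

Let $m_0,\epsilon_0$ and $m_1,\epsilon_1$ be given by this lemma for
$\psi_0$ and $\psi_1$.

\subsection{Joining the two pencils}

We join $\epsilon_0$ to $\epsilon_1$ by a holomorphic disc of flat
connections.

\begin{lem}\label{lem:disc}
There are $R_0\geq10$ and $\g^\C$-valued $C^k$ forms $\epsilon(s,\lambda)$
on $U$, holomorphic in $\abs{s}<2$ and $\abs{\lambda}>R_0$, such that:
\begin{enumerate}
\item $\lambda A+\epsilon(s,\lambda)$ is flat;
\item $\epsilon(0,\lambda)=\epsilon_0(\lambda)$ and
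$\epsilon(1,\lambda)=\epsilon_1(\lambda)$;
\item $\norm{\epsilon}_k+\norm{\partial_s\epsilon}_k\leq
C\abs{\lambda}^{-N}$;
\item $\rho\epsilon(s,-\lambda)\rho=\epsilon(s,\lambda)=
\overline{\epsilon(\bar s,\bar\lambda)}$.
\end{enumerate}
\end{lem}
\begin{proof}
We work with $\g^\C$-valued forms on all of $\C$ that have bounded
continuous derivatives up to order $k$. We first construct a bounded
operator $H$ from $2$-forms to $1$-forms such that, on $U$,
\begin{equation}\label{eq:H}
\d H\omega=\omega,\qquad[A\wedge H\omega]=0.
\end{equation}
Put $\beta_*=\beta$ if $\beta\neq0$, and $\beta_*=\d y$ if $\beta=0$. By
\eqref{eq:roots}, the operator $u\mapsto\d u\wedge\beta_*$ is a constant
multiple of $\partial_x$, $\partial_y$, $\partial_z$ or $\partial_{\bar z}$.
So it has a fundamental solution $e_\beta$ which is a locally finite
measure. Identifying $2$-forms with functions, set
\[
H\omega=\sum_\beta\chi\,\bigl(e_\beta*(\chi\omega^\beta)\bigr)\,\beta_*.
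\]
This is bounded and satisfies \eqref{eq:H}. Since $\rho A\rho=-A$ and
$\bar A=A$, we may average $H$ so that it also commutes with $\Ad\rho$ and
with conjugation.

The map $\Theta(\epsilon)=\epsilon+\half H[\epsilon\wedge\epsilon]$ is
biholomorphic near $0$, with derivative the identity there. By \eqref{eq:H},
the curvature of $\lambda A+\epsilon$ on $U$ is
\[
\d\Theta(\epsilon)+\lambda[A\wedge\Theta(\epsilon)],
\]
which is \emph{linear} in $\Theta(\epsilon)$. Now $\chi\epsilon_0$ and
$\chi\epsilon_1$ are $O(\abs{\lambda}^{-N})$ in our Banach space. So, for
$\abs{\lambda}$ large,
\[
\epsilon(s,\lambda)=\Theta^{-1}\bigl((1-s)\Theta(\chi\epsilon_0(\lambda))+
s\Theta(\chi\epsilon_1(\lambda))\bigr)
\]
is defined, and its restriction to $U$ has the four properties.
\end{proof}

\subsection{A Poincar\'e lemma}

Let $D=\d+\operatorname{ad}(\lambda A+\epsilon(s,\lambda))$. This is a flat
connection on $U$, and differentiating the flatness condition in $s$ gives
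$D\partial_s\epsilon=0$. We need a primitive of $\partial_s\epsilon$ with
good bounds on the cross
\[
\Sigma=\{\lambda\in\C:\abs{\Re\lambda}\leq1\text{ or }
\abs{\Im\lambda}\leq1\}.
\]
This is where orthoconvexity is used.

\begin{lem}\label{lem:poincare}
After increasing $R_0$, there is a solution $\nu(s,\lambda)$ of
$D\nu=\partial_s\epsilon$ which depends smoothly on $(s,\lambda)$ as an
element of $C^k(W)\otimes\g^\C$, has the symmetries of
Lemma~\ref{lem:disc}(4), and satisfies
\[
\norm{\nu}_k\leq C\abs{\lambda}^{-3}\quad\text{for }\lambda\in\Sigma,
\qquad
\norm{\nu}_k\leq Ce^{c\abs{\lambda}}\quad\text{for all }\lambda.
\]
\end{lem}
\begin{proof}
First fix $(s,\lambda)$. Let $\eta$ be any $D$-closed $1$-form on $U$. Since
$D$ is flat and $U$ is simply connected, the solutions of $D\nu=\eta$ form
an affine space of complex dimension $\dim\g$.

Suppose that $\lambda\in\Sigma$. For $\beta$ as in \eqref{eq:roots}, let
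$B=2ijx+2ly$ be its primitive. Then
\[
\Re(\lambda B)=-2j(\Im\lambda)x+2l(\Re\lambda)y,
\]
and one of the two coefficients is at most $2$ in absolute value. Thus, on
$P$, $\Re(\lambda B)$ is a non-negative multiple of some
$\varphi(\beta)\in\{\pm x,\pm y\}$ plus a function bounded by $C$. Impose
the $\dim\g$ linear conditions
\begin{equation}\label{eq:bc}
\nu^\beta(z_{\varphi(\beta)})=0\quad\text{for all }\beta.
\end{equation}
A solution of $D\nu=\eta$ that satisfies \eqref{eq:bc} has
\[
\nu^\beta(z)=\int_{z_{\varphi(\beta)}}^z
e^{\lambda(B-B(z))}\bigl(\eta-[\epsilon,\nu]\bigr)^\beta.
\]
Along the paths of Lemma~\ref{lem:paths}, the exponential is bounded
independently of $\lambda$. So
$\norm{\nu}_0\leq C(\norm{\eta}_0+\norm{\epsilon}_0\norm{\nu}_0)$ and, for
$R_0$ large, $\norm{\nu}_0\leq C\norm{\eta}_0$. Taking $\eta=0$ shows that
the homogeneous problem has only the zero solution. By counting dimensions,
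the inhomogeneous problem is therefore solvable.

Now take $\eta=\partial_s\epsilon$. From
$\d\nu=\eta-[\lambda A+\epsilon,\nu]$ we get
\begin{equation}\label{eq:boot}
\norm{\nu}_{j+1}\leq C\bigl(\norm{\eta}_j+\abs{\lambda}\norm{\nu}_j\bigr),
\qquad j<k,
\end{equation}
whence $\norm{\nu}_k\leq C\abs{\lambda}^{k-N}=C\abs{\lambda}^{-3}$. For
$\lambda\notin\Sigma$, take instead the solution with $\nu(o)=0$. Gronwall's
inequality along paths of bounded length, followed by \eqref{eq:boot}, gives
the exponential bound.

It remains to arrange smoothness and symmetry. For each $(s,\lambda)$, keep
the initial value $\nu(o)$ just found and solve the equation for nearby
parameters. On a small neighbourhood, taken to avoid the closed set $\Sigma$
when $\lambda\notin\Sigma$, the relevant bounds persist with $2C$ in place
of $C$. Both the equation and the bounds are preserved by convex
combinations. So we may patch with a partition of unity in $(s,\lambda)$,
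and then average over the symmetries.
\end{proof}

\subsection{An almost holomorphic cut-off}

Write $\dbar=\partial/\partial\bar\lambda$. We shall make $s$ a function of
$\lambda$, with $\dbar s$ concentrated on $\Sigma$.

\begin{lem}\label{lem:cutoff}
There is an absolute constant $C_0$ with the following property. For any
$R\geq10$ and $c_1>0$, there is a smooth symmetric function $s:\C\to\C$ of
compact support such that $\abs{s}\leq1$, $s=1$ for $\abs{\lambda}\leq R$,
and
\[
\abs{\dbar s}\leq C_0\quad\text{on }\Sigma,\qquad
\abs{\dbar s}\leq e^{-c_1\abs{\lambda}}\quad\text{off }\Sigma.
\]
\end{lem}
\begin{proof}
Fix a smooth $\vartheta:\R\to[0,1]$ with $\vartheta(\tau)+\vartheta(-\tau)=1$
and $\vartheta=1$ on $[1,\infty)$. For the four numbers $\omega=\pm1\pm i$,
the functions
\[
\vartheta_\omega(\lambda)=
\vartheta(\Re\omega\,\Re\lambda)\,\vartheta(\Im\omega\,\Im\lambda)
\]
form a partition of unity which is locally constant off $\Sigma$. For
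$\abs{\lambda}\geq10$ and $\delta>0$, set
\[
s_0=\sum_\omega\vartheta_\omega
\exp\bigl(-\delta(\lambda/\omega)^{3/2}\bigr),
\]
using the principal branch. On the support of $\vartheta_\omega$, we have
$\abs{\arg(\lambda/\omega)}\leq\pi/4+\arcsin(1/10)<\pi/3$. Hence
$\abs{s_0}\leq\exp(-c_0\delta\abs{\lambda}^{3/2})$ for an absolute constant
$c_0>0$. Moreover, $s_0$ is symmetric, and $\dbar s_0$ vanishes off $\Sigma$
and is bounded by an absolute constant.

Let $\chi_R(\lambda)=\vartheta(2R+1-2\abs{\lambda})$, which is $1$ for
$\abs{\lambda}\leq R$ and $0$ for $\abs{\lambda}\geq R+1$. For $R'>R+1$, put
$s=\chi_R+(1-\chi_R)\chi_{R'}s_0$. Then
\[
\dbar s=(1-s_0)\dbar\chi_R+(1-\chi_R)\chi_{R'}\dbar s_0+s_0\dbar\chi_{R'}.
\]
The first term is at most $e^{-c_1\abs{\lambda}}$ in modulus once $\delta$
is small. With $\delta$ fixed, so is the last once $R'$ is large, and these
two terms have disjoint supports.
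\end{proof}

\subsection{Dressing by germs at infinity}

We can now put the pieces together.

\begin{prop}\label{prop:germ}
For any $\varepsilon>0$, there are $\psi_*:W\to\p$ with
$\psi_*(o)=\psi_1(o)$ and $\norm{\psi_*-\psi_1}_k<\varepsilon$, a number
$T>0$, and a map $\Gamma:W\to\HT$ with $\Gamma(\cdot,\infty)\in K$, such
that
\begin{equation}\label{eq:Gamma}
\lambda\,\d\psi_*=(\lambda\,\d\psi_0)\cdot\Gamma
\qquad\text{for }\abs{\lambda}\geq T.
\end{equation}
Moreover, $\d\psi_*$ has coefficients in $C^k(W)$.
\end{prop}
\begin{proof}
Take $R>R_0$, and take $s$ from Lemma~\ref{lem:cutoff} with $c_1=c+1$, where
$c$ is the constant of Lemma~\ref{lem:poincare}. For $\abs{\lambda}>R_0$,
define
\[
\theta=\bigl(\lambda A+\epsilon(s(\lambda),\lambda)\bigr)\cdot m_1^{-1},
\qquad
\mu=(\dbar s)\,\Ad(m_1)\nu(s(\lambda),\lambda).
\]
For $\abs{\lambda}\leq R$, these read $\theta=\lambda\,\d\psi_1$ and
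$\mu=0$, and we use these formulae to extend them to all $\lambda\in\C$. For
$\abs{\lambda}$ large,
\begin{equation}\label{eq:far}
\theta=(\lambda\,\d\psi_0)\cdot(m_0m_1^{-1})=\lambda\,\d\psi_1+O(1),
\qquad\mu=0.
\end{equation}
The form $\theta$ is flat and symmetric. Since $\epsilon$ and $m_1$ are
holomorphic and $D\nu=\partial_s\epsilon$, we have
\begin{equation}\label{eq:compat}
\dbar\theta=\d\mu+[\theta,\mu].
\end{equation}
Finally, $m_1^{\pm1}$ is bounded in $C^k(W)$ for $\abs{\lambda}\geq R_0$, so
Lemmas~\ref{lem:poincare} and~\ref{lem:cutoff} give
$\norm{\mu}_k\leq C\abs{\lambda}^{-3}$, with $C$ independent of $R$.

Consider the integral equation
\[
h(\lambda)=1-\frac1\pi\int_\C\frac{\mu(\zeta)h(\zeta)}{\lambda-\zeta}
\,\d^2\zeta
\]
for bounded continuous maps from $\C$ to matrices over $C^k(W)$. The
integral operator has norm at most
\[
C\sup_\lambda\int_{\abs{\zeta}\geq R}
\frac{\d^2\zeta}{\abs{\zeta}^3\abs{\lambda-\zeta}}\leq CR^{-2}.
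\]
So, for $R$ large, there is a unique solution, and it satisfies
$\norm{h-1}_k\leq CR^{-2}$. It solves $\dbar h=-\mu h$, is smooth in
$\lambda$ by elliptic regularity, and is holomorphic near $\infty$ with
$h(\infty)=1$.

Since $\mu$ is skew, $h^th$ is entire and so equals $1$; thus $h$ is
$G$-valued. Since $\rho\mu(-\lambda)\rho=-\mu(\lambda)$ and
$\overline{\mu(\bar\lambda)}=\mu(\lambda)$, uniqueness shows that $h$ is
symmetric. In particular, $h_0=h|_{\lambda=0}$ is real and commutes with
$\rho$. Being close to $1$, it takes values in $K$.

Now \eqref{eq:compat} gives
\[
\dbar(\theta\cdot h)=
h^{-1}\bigl(\dbar\theta-\d\mu-[\theta,\mu]\bigr)h=0,
\]
so $\theta\cdot h$ is entire in $\lambda$. By \eqref{eq:far}, it is
$\lambda\,\d\psi_1+O(1)$ at infinity, and its value at $0$ is
$h_0^{-1}\d h_0$. Liouville's theorem yields
$\theta\cdot h=\lambda\,\d\psi_1+h_0^{-1}\d h_0$, that is,
\[
\theta\cdot(hh_0^{-1})=\lambda\Ad(h_0)\d\psi_1.
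\]
This is flat for all $\lambda$, so $\Ad(h_0)\d\psi_1$ is closed. Let
$\psi_*$ be its primitive with $\psi_*(o)=\psi_1(o)$. Then
$\norm{\psi_*-\psi_1}_k\leq CR^{-2}$, which is less than $\varepsilon$ for
$R$ large. By \eqref{eq:far}, equation \eqref{eq:Gamma} holds with
$\Gamma=m_0m_1^{-1}hh_0^{-1}$ and any $T$ beyond the support of $s$.
\end{proof}

\subsection{Proof of Theorem A}
\label{sec:proofA}

Write $r=\alpha^2$ and take $\psi_*$, $\Gamma$ and $T$ as in
Proposition~\ref{prop:germ}, with $T>\abs{\alpha}$. It suffices to
approximate $\psi_*$ in $C^k(W)$ by iterated Darboux transforms $\D_r$ of
$\psi_0$.

Let $\Phi_0,\Phi_*$ be the extended frames of $\psi_0,\psi_*$. By
\eqref{eq:Gamma}, $\Phi_*=g\Phi_0\Gamma$ for $\abs{\lambda}\geq T$, where
$g=\Gamma(o)^{-1}$ lies in the identity component of $\HT$.
Proposition~\ref{prop:closure} provides products $g_j$ of simple factors
with poles at $\pm\alpha$ such that
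\begin{equation}\label{eq:gj}
g_j\to g\text{ in }\HT,\qquad g_j'(0)\to\psi_0(o)-\psi_*(o).
\end{equation}

We next get rid of singularities. Given a Christoffel pair on $\Omega$ with
extended frame $\Phi$, the hypothesis of (F2) fails only if $L$ is
$\Phi(z,\alpha)\spn{v_0}$ or $\Phi(z,\alpha)\spn{v_\infty}$ for some
$z\in\Omega$. These lines form two smooth images of a surface in an
$n$-sphere, and so a set of measure zero, because $n\geq3$. Perturb the
factors of $g_j$ one at a time, starting from the right. Retaining
\eqref{eq:gj}, we may thus assume that (F2) applies on all of $\Omega$ at
every step.

Then $\psi^{(j)}=g_j\#\psi_0$ is an iterated Darboux transform $\D_r$ of
$\psi_0$, and
\[
\psi^{(j)}(o)=\psi_0(o)-g_j'(0)\to\psi_*(o).
\]
Its extended frame satisfies $g_j\Phi_0=\Phi^{(j)}\hat g_j$, where
$\hat g_j$ takes values in $\Gm$ and has poles only at $\pm\alpha$.

Let $\mathcal{A}$ be the Banach algebra of bounded holomorphic maps from the
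annulus $T<\abs{\lambda}<T+1$ to matrices over $C^k(W)$. It is the direct
sum of the closed subalgebras $\mathcal{A}^+$ and $\mathcal{A}^-$ whose
Laurent series contain only positive, respectively non-positive, powers of
$\lambda$. Now $\Phi_*^{-1}g_jg^{-1}\Phi_*\to1$ in $\mathcal{A}$. By the
inverse function theorem, for $j$ large,
\[
\Phi_*^{-1}g_jg^{-1}\Phi_*=a_j^+a_j^-,\qquad
a_j^\pm\in1+\mathcal{A}^\pm,\quad a_j^\pm\to1.
\]
Thus
$\Phi^{(j)}\hat g_j=g_jg^{-1}\Phi_*\Gamma^{-1}=\Phi_*a_j^+a_j^-\Gamma^{-1}$,
which we rearrange as
\[
(\Phi_*a_j^+)^{-1}\Phi^{(j)}=a_j^-\Gamma^{-1}\hat g_j^{-1}.
\]
The left side is holomorphic for $\abs{\lambda}<T+1$ and equals $1$ at $0$.
The right side is holomorphic for $T<\abs{\lambda}\leq\infty$. So both are
identically $1$, and $\Phi^{(j)}=\Phi_*a_j^+$. Sym's formula \eqref{eq:sym}
now gives
\[
\psi^{(j)}-\psi_*=\psi^{(j)}(o)-\psi_*(o)+
\partial_\lambda a_j^+|_{\lambda=0},
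\]
which tends to $0$ in $C^k(W)$. A diagonal argument over $P$, $k$ and
$\varepsilon$ completes the proof.\qed

\section{Coda}
\label{sec:coda}

\subsection{Applications}

It is immediate from Theorem~A that a continuous function on the space of
Christoffel pairs on an orthoconvex domain is constant as soon as it is
invariant under $\D_r$ for one value of $r$. Starting from the plane gives
two more concrete consequences.

\begin{cor}\label{cor:entire}
Every isothermic immersion of an orthoconvex domain is a limit, uniformly
with all derivatives on compact sets, of isothermic immersions
$\C\to\R^n$ whose components are rational functions of $x$, $y$, $\cos2x$,
$\sin2x$ and $e^{2y}$.
\end{cor}
\begin{proof}
Take $r=1$ and let $\psi_0$ be the plane, so that
$\Phi_0=\exp\lambda(xE_1+yE_2)$ up to a constant loop on the left. Since
$\psi_0$ is defined on $\C$, the perturbation in Section~\ref{sec:proofA}
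can be made so as to avoid singularities on all of $\C$. By (F2), an
iterated transform is a rational expression in $x$, $y$ and finitely many
Taylor coefficients of $\Phi_0$ at $\lambda=1$. These coefficients are
polynomials in $x,y,\cos2x,\sin2x,e^{\pm2y}$.
\end{proof}

Burstall--Santos \cite{BS} call an isothermic surface \emph{special of type
$d$} if its pencil of flat connections, in their gauge, has a non-zero
parallel section which is a polynomial of degree $d$ in the spectral
parameter. The plane is special of type $0$. A Darboux transform takes a
polynomial parallel section to a rational one \cite[\S3.1]{BS}, and so,
after clearing the denominator, to a polynomial one. We conclude:

\begin{cor}
On an orthoconvex domain, the special isothermic surfaces, of all types
together, are dense in the space of isothermic surfaces.
\end{cor}

\subsection{Open problems}
\label{sec:open}

Some hypothesis on the domain is needed in Theorem~A. Let $M$ be a simply
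connected Riemann surface with a local biholomorphism $z:M\to\C$ that is not
injective, and define isothermic immersions of $M$ using $z$ as local
coordinate. By the proof of Corollary~\ref{cor:entire}, the iterated Darboux
transforms of the plane $z$ are functions of $z$, and hence so are their
limits. However, a uniformising map $M\to\C\subset\R^n$ is isothermic and
injective. So the theorem fails on $M$. What remains is:

\begin{prob}
Does Theorem~A hold on every simply connected domain in $\C$?
\end{prob}

Our method does not reach this far, for a reason that is visible in the
linearised problem. The normal component $u$ of an infinitesimal isothermic
deformation of the plane satisfies $u_{xy}=0$. Infinitesimal dressing
produces only solutions of the form $a(x)+b(y)$, and these are not dense
among all solutions if a horizontal or vertical line meets $\Omega$ in a
disconnected set. This does not settle the non-linear question, since the
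approximating surfaces may be very wild outside $\Omega$.

Two further questions suggest themselves. How many Darboux transforms are
needed to approximate a given surface to a given accuracy? And do
Theorems~A and~B extend to the isothermic submanifolds of symmetric
$R$-spaces studied in \cite{BDPP}?

\end{document}
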